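\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill$\diamond$\medskip}

\begin{document}

\title{The Critical Variation Exponent for Local Time Rough Paths\\ of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we find the critical exponent $q$ below which the local time $L_t^x$ of a L\'evy process and a function $g(x)$ of finite $q$-variation form a canonical geometric rough path. Let $\Psi$ be the characteristic exponent, and suppose that $\beta=\liminf_{\xi\to\infty}\log|\Psi(\xi)|/\log\xi>1$. If $q<2/(2-\beta)$, all iterated integrals of smooth approximations of $(L_t,g)$ converge, in every moment and locally uniformly in $t$. If $q>2/(2-\beta)$, even the second level can diverge. In particular, for a process with a Brownian component every finite $q$ is allowed, with no condition on the L\'evy measure. For a stable process of any index $\beta\in(1,2)$, the condition $q<2/(2-\beta)$ is necessary and sufficient. We apply the resulting integral to It\^o's formula.
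\end{abstract}

\section{Introduction}

The regularity of local time in the space variable decides which functions can be integrated against it, and hence how far It\^o's formula can be extended. There are two ways to give a meaning to $\int g(x)\,dL_t^x$. The first treats it as a stochastic integral. This began with Bouleau and Yor \cite{BY}, and was developed for L\'evy processes by Eisenbaum \cite{E}, Eisenbaum and Walsh \cite{EW} and Walsh \cite{W}. The second, due to Feng and Zhao \cite{FZ1}, \cite{FZ2}, uses the $p$-variation of $x\mapsto L_t^x$. It gives a Young integral if $g$ has finite $q$-variation and $1/p+1/q>1$. Beyond that range one has to lift $(L_t^x,g(x))$ to a rough path in the sense of Lyons \cite{L}, \cite{LQ}. A lift contains all the iterated integrals of the pair, so it gives much more than the linear integral. Abstract lifts always exist (Lyons and Victoir \cite{LV}). The problem is whether there is a \emph{canonical} one, that is, a common limit of the iterated integrals of smooth approximations.

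Let $X$ be a real L\'evy process with L\'evy measure $\nu$ and L\'evy--It\^o decomposition
\begin{equation}\label{LI}
X_t=\sigma B_t+b_0t+\int_0^{t}\!\int_{|y|\ge1}y\,N_p(ds\,dy)+\int_0^{t}\!\int_{|y|<1}y\,\tilde N_p(ds\,dy).
\end{equation}
By local time we mean the occupation density, $\int_0^tf(X_s)ds=\int_\R f(x)L_t^xdx$. The semimartingale local time is then $\sigma^2L_t^x$. For $\sigma\ne0$, Feng and Zhao \cite{FZ2} proved that $L_t$ has finite $p$-variation for all $p>2$ if $\int(|y|^{3/2}\wedge1)\nu(dy)<\infty$. They constructed the rough path over $(L_t,g)$ when
\begin{equation}\label{FZ}
2\le q<3\quad\text{and}\quad\int(|y|^{1+\frac1q-\varepsilon}\wedge1)\,\nu(dy)<\infty\ \text{ for some }\varepsilon>0,
\end{equation}
and suggested that the power $3/2$ is critical. For symmetric stable processes, Belfadli and Ouknine \cite{BO} treated the Young range. Wang and Zhao \cite{WZ} then constructed the rough path for $q<4$ when the index lies in $(3/2,2)$. To our knowledge these are the widest ranges obtained so far. Both constructions estimate the levels of the rough path one at a time.

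The purpose of this paper is to find the true range. Write $Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$. Our only assumption, in force throughout, is
\begin{equation}\label{beta}
\beta:=\liminf_{\xi\to\infty}\frac{\log|\Psi(\xi)|}{\log\xi}>1 .
\end{equation}
One always has $\beta\le2$, with equality if $\sigma\neq0$. We prove that the critical exponent is
\[
q_c=\frac2{2-\beta}\in(2,\infty].
\]
For $q<q_c$ the canonical rough path exists (Theorem \ref{main}), and for $q>q_c$ it may not (Theorem \ref{sharp}). So when $\sigma\ne0$, both restrictions in (\ref{FZ}) can be dropped, and $3/2$ is not a critical power. For a stable process, symmetric or not, $\beta$ is the index of stability. Every index in $(1,2)$ is now covered, the construction fails at $q=q_c$, and $q_c>4$ in the range considered in \cite{WZ}.

The proof treats all levels together. The local time is H\"older continuous of every order $H<(\beta-1)/2$, and $q<q_c$ says exactly that we can arrange $2H+2/q>1$. An iterated integral in which each of $dL$ and $dg$ occurs at least twice is then determined by shorter ones. This is Lyons' extension argument with a separate weight for each coordinate (\cite{L}, Gyurk\'o \cite{G}). What remains are the two families
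\begin{equation}\label{two}
\int_a^b(g(x)-g(a))^k\,dL_t^x,\qquad\int_a^b(L_t^x-L_t^a)^k\,dg(x),\qquad k\ge1 .
\end{equation}
The main task is to estimate these with the right power of $b-a$. We show that a product of $k$ increments of local time acts, in every moment, as a multiplier of size $(b-a)^{kH}$ on a negative Sobolev space which contains $dg$ (Proposition \ref{key}). The ingredients are Kac's moment formula, whose use for increments of local times is classical (see Marcus and Rosen \cite{MR}), and a case of Finner's inequality \cite{F}. Tanaka's formula is not used, so the small jumps never have to be estimated separately. There are Gaussian precedents for results of this type: the threshold $1/4$ of Coutin and Qian \cite{CQ} for fractional Brownian motion, and the joint lift of Brownian motion and a deterministic rough path by Diehl, Oberhauser and Riedel \cite{DOR}.

As an application, we obtain an It\^o formula in which the contributions of the Brownian part, the drift and the small jumps to the generator form a single rough integral (Theorem \ref{ito}). Formulae of this shape with stochastic integrals of local time are known (\cite{EW}, \cite{W}). What we add is the rough path meaning of the integral for all $q<q_c$. We also recover the finite $p$-variation of $L_t$ for $p>2/(\beta-1)$. We do not regard that statement as new, since it also follows from Barlow's modulus of continuity \cite{B}.

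\section{Moment estimates and the $p$-variation of the local time}

Fix $T>0$ and $\alpha\in(1,\beta)$, and put $H=(\alpha-1)/2$. For a process $Y$ and $1\le r<\infty$ we write
\[
\|Y\|_r=\Big(E\sup_{t\le T}|Y_t|^r\Big)^{1/r},
\]
and we often omit the index $t$. For a function $F$ on an interval $J$, put $F_{a,b}=F(b)-F(a)$ and $V_q(F)=V_q(F;J)=\sup(\sum_i|F_{s_{i-1},s_i}|^q)^{1/q}$, the supremum being over the partitions of $J$. Constants $c,C$ may change from line to line. They may depend on $X$, on $T$ and on the exponents involved.

Since $\re\Psi\ge0$, we have $|1+\Psi|\ge\max(1,|\Psi|)$. So (\ref{beta}) gives
\begin{equation}\label{low}
|1+\Psi(\xi)|\ge c(1+|\xi|)^\alpha .
\end{equation}
Hence the measure $\int_0^\infty e^{-s}P(X_s\in dx)ds$ has the bounded continuous density
\[
u(x)=\frac1{2\pi}\int_\R\frac{e^{-i\xi x}}{1+\Psi(\xi)}\,d\xi,
\]
and $2u(0)-u(x)-u(-x)=O(|x|^{\alpha-1})$. It is classical that under such a power bound $L_t^x$ exists and has a jointly continuous version (\cite{B}, \cite[Chapter V]{Be}). We use this version.

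Let $\zeta$ be an independent exponential time of mean one, and let $E_z$ refer to the process started at $z$. Kac's moment formula \cite{FP} reads
\begin{equation}\label{kac}
E_z\prod_{j=1}^NL_\zeta^{x_j}=\sum_\pi\prod_{j=1}^Nu(x_{\pi(j)}-x_{\pi(j-1)}),\qquad x_{\pi(0)}:=z,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,N\}$. Indeed, the Markov property gives (\ref{kac}) for almost every $(x_j)$. By Fatou's lemma all moments of $L_\zeta^x$ are then bounded in $x$, so both sides are continuous.

We first set up the norms in which (\ref{kac}) will be estimated. Put $\lambda_n=(1+|n|)^{-\alpha}$ for $n\in\mathbb Z$. As $\alpha>1$,
\begin{equation}\label{conv}
\sum_n\lambda_n<\infty,\qquad\sum_m\lambda_m\lambda_{n-m}\le C\lambda_n .
\end{equation}
For a function $f$ on $[-1,1]$, let $\|f\|_\A$ be the infimum of $\sup_n|c_n|/\lambda_n$ over all representations $f(x)=\sum_nc_ne^{inx}$ on $[-1,1]$. This norm is invariant under $x\mapsto-x$, and $\sup|f|\le C\|f\|_\A$. For a finite signed or complex measure $\mu$ on $[0,1]$ put
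\[
\hat\mu(n)=\int e^{inx}\mu(dx),\qquad\|\mu\|_*^2=\sum_n\lambda_n|\hat\mu(n)|^2,\qquad V_q(\mu)=\sup\Big(\sum_i|\mu(J_i)|^q\Big)^{1/q},
\]
where the supremum is over finite families of disjoint intervals. Note that $|\mu([0,1])|\le\|\mu\|_*$.

\begin{lem}\label{alg}
{\rm(i)} $\|f_1f_2\|_\A\le C\|f_1\|_\A\|f_2\|_\A$ and $\|f\mu\|_*\le C\|f\|_\A\|\mu\|_*$.

{\rm(ii)} For $N\ge2$,
\[
\Big|\int_{[0,1]^N}\prod_{i<j}f_{ij}(x_i-x_j)\prod_i\mu_i(dx_i)\Big|\le C_N\prod_{i<j}\|f_{ij}\|_\A\prod_i\|\mu_i\|_* .
\]

{\rm(iii)} For $z\in\R$ and $h>0$, the function $v_z(x)=u(z+hx)-u(z)$ satisfies $\|v_z\|_\A\le Ch^{2H}$, with $C$ independent of $z$ and $h$.

{\rm(iv)} If $2\le q<2/(2-\alpha)$, then $\|\mu\|_*\le CV_q(\mu)$. Moreover, the series defining $\|\mu\|_*^2$ converges uniformly on $\{\mu:V_q(\mu)\le1\}$.
\end{lem}
\begin{pf}
(i) The first bound follows from (\ref{conv}). By the Cauchy--Schwarz inequality,
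\[
|\widehat{f\mu}(n)|^2\le C\|f\|_\A^2\sum_m\lambda_m|\hat\mu(n+m)|^2 .
\]
Multiply by $\lambda_n$, sum over $n$ and use (\ref{conv}).

(ii) Expand each $f_{ij}$ in its series and put $n_{ji}=-n_{ij}$. The left side is at most $\prod\|f_{ij}\|_\A$ times
\[
\sum_{(n_{ij})_{i<j}}\prod_{i=1}^NF_i,\qquad F_i=\Big|\hat\mu_i\Big(\sum_{j\ne i}n_{ij}\Big)\Big|\prod_{j\ne i}\lambda_{n_{ij}}^{1/2}.
\]
Each variable $n_{ij}$ occurs in exactly two factors, $F_i$ and $F_j$. The Cauchy--Schwarz inequality in that variable replaces these two factors by their $\ell^2$ norms in it. After doing this for every variable in turn, we are left with $\prod_i\|F_i\|_{\ell^2(\mathbb Z^{N-1})}$. By (\ref{conv}), $\|F_i\|_{\ell^2}\le C_N\|\mu_i\|_*$.

(iii) Take a smooth $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$, and put $\check\chi(\eta)=\int\chi(x)e^{-i\eta x}dx$. By (\ref{low}) and the substitution $\eta=h\xi$, the $n$th Fourier coefficient of $\chi v_z$ on $[-\pi,\pi]$ is bounded by
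\[
C\int_\R\frac{|\check\chi(n+h\xi)-\check\chi(n)|}{|1+\Psi(\xi)|}\,d\xi\le Ch^{\alpha-1}\int_\R\frac{|\check\chi(n+\eta)-\check\chi(n)|}{|\eta|^\alpha}\,d\eta .
\]
For $|\eta|\le1$ the last numerator is at most $C|\eta|\lambda_n$, and $|\eta|^{1-\alpha}$ is integrable there because $\alpha<2$. The integral over $|\eta|>1$ is at most $C\lambda_n$ because $\alpha>1$ and $\check\chi$ decreases rapidly.

(iv) Let $\delta=2^{-j}$ with $j\ge0$, and $D(x)=\mu((x,x+\delta])$. Then $D$ vanishes outside $[-1,1]$ and
\[
\int_\R|D(x)|^qdx=\int_0^\delta\sum_{k\in\mathbb Z}|D(x+k\delta)|^qdx\le\delta V_q(\mu)^q .
\]
Hence $\int|D|^2\le C\delta^{2/q}V_q(\mu)^2$. Also $\int D(x)e^{inx}dx=\hat\mu(n)\int_{-\delta}^0e^{inx}dx$, which has modulus at least $\delta|\hat\mu(n)|/2$ for $|n|\le2^j$. Parseval's identity gives
\[
\sum_{|n|\le2^j}|\hat\mu(n)|^2\le C2^{j(2-2/q)}V_q(\mu)^2 .
\]
Since $2-2/q<\alpha$, both claims follow by summing over dyadic blocks.
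\end{pf}

The next proposition is the main estimate of the paper.

\begin{prop}\label{key}
Let $k\ge1$, $y_1,\dots,y_k\in\R$, $0<h\le h_0$, and
\[
\Pi_t(x)=\prod_{i=1}^k\big(L_t^{y_i+hx}-L_t^{y_i}\big),\qquad x\in[0,1].
\]
For every $r\ge1$ and every deterministic finite signed measure $\mu$ on $[0,1]$,
\[
\Big(E\sup_{t\le T}\|\Pi_t\mu\|_*^r\Big)^{1/r}\le Ch^{kH}\|\mu\|_* ,
\]
where $C$ depends on $k,r,h_0$ but not on $h$, $\mu$ or the $y_i$.
\end{prop}
\begin{pf}
First consider any $N$ increments
\[
\Delta_j=L_\zeta^{z_j+hx_j}-L_\zeta^{z_j}=\sum_{\epsilon_j\in\{0,1\}}(-1)^{1-\epsilon_j}L_\zeta^{z_j+h\epsilon_jx_j},\qquad x_j\in[0,1].
\]
By (\ref{kac}), $E_z\prod_j\Delta_j$ is a sum of $N!$ expressions. After relabelling, each has the form
\[
\sum_{\epsilon\in\{0,1\}^N}(-1)^{N-\sum\epsilon_j}\prod_{j=1}^N\Big[u(d_j)+v_{d_j}(\epsilon_jx_j-\epsilon_{j-1}x_{j-1})\Big],
\]
where $d_j=z_j-z_{j-1}$, $z_0=z$ and $\epsilon_0x_0=0$. Multiply out the brackets. A factor $v_{d_j}$ involves at most two of $\epsilon_1,\dots,\epsilon_N$, and a factor $u(d_j)$ involves none. So a product with fewer than $N/2$ factors $v$ is independent of some $\epsilon_j$, and the alternating sum annihilates it. We apply Lemma \ref{alg}(iii) to the other products and conclude:
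\begin{quote}
$(*)$ $h^{-NH}E_z\prod_j\Delta_j$ is a sum of at most $C$ terms. Each is a product of at most $N$ factors of the form $f(x_j)$ or $f(x_j-x_l)$, with $\|f\|_\A\le C$.
\end{quote}
The constants do not depend on $z$, $z_j$ or $h\le h_0$. The statement remains true if some of the variables $x_j$ are set equal to each other.

For $\Gamma\subset\{1,\dots,k\}$ let $\Pi^\Gamma$ be the product over $i\in\Gamma$ only, with $\Pi^\emptyset=1$. By $(*)$ with all variables equal, and Lemma \ref{alg}(i), $E_z\Pi^\Gamma_\zeta(x)$ is the restriction to $[0,1]$ of a function $m_z^\Gamma$ with
\begin{equation}\label{mean}
\sup_z\|m_z^\Gamma\|_\A\le Ch^{|\Gamma|H}.
\end{equation}

Secondly, we prove the estimate at time $\zeta$. We may assume that $r=2m$ is an even integer. Let $W(x)=\sum_n\lambda_ne^{inx}$. Then $\|W\|_\A\le1$, and $\|\mu\|_*^2=\iint W(x-x')\mu(dx)\mu(dx')$ for every signed measure. Thus
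\[
E\|\Pi_\zeta\mu\|_*^{2m}=\int_{[0,1]^{2m}}\prod_{l=1}^mW(x_{2l-1}-x_{2l})\;E\Big[\prod_{l=1}^{2m}\Pi_\zeta(x_l)\Big]\prod_{l=1}^{2m}\mu(dx_l).
\]
Use $(*)$ with $N=2mk$. By Lemma \ref{alg}(i), we can absorb the factors $f(x_l)$ into the measures and merge the factors which depend on the same difference. Lemma \ref{alg}(ii) then gives
\begin{equation}\label{atzeta}
E\|\Pi_\zeta\mu\|_*^{r}\le Ch^{rkH}\|\mu\|_*^{r}.
\end{equation}

Finally we pass to all $t\le T$. Let $\mathcal G_t$ be generated by $X_s$ and $1_{\{\zeta>s\}}$, $s\le t$. On $\{\zeta>t\}$, the conditional law of $L_\zeta-L_t$ given $\mathcal G_t$ is that of $L_\zeta$ for the process started at $X_t$. So on this event
\[
E[\Pi_\zeta(x)\,|\,\mathcal G_t]=Q_t(x):=\sum_{\Gamma}\Pi_t^{\Gamma}(x)\,m_{X_t}^{\Gamma^c}(x).
\]
By Jensen's inequality, $1_{\{\zeta>T\}}\|Q_t\mu\|_*\le E[\|\Pi_\zeta\mu\|_*\,|\,\mathcal G_t]$ for $t\le T$. The process $Q$ is independent of $\zeta$, so Doob's inequality and (\ref{atzeta}) yield
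\[
E\sup_{t\in[0,T]\cap\mathbb Q}\|Q_t\mu\|_*^r\le Ce^Th^{rkH}\|\mu\|_*^r .
\]
The term of $Q_t$ with $|\Gamma|=k$ is $\Pi_t$. Hence, by (\ref{mean}) and Lemma \ref{alg}(i),
\[
\|\Pi_t\mu\|_*\le\|Q_t\mu\|_*+C\sum_{|\Gamma|<k}h^{(k-|\Gamma|)H}\|\Pi_t^\Gamma\mu\|_* .
\]
The result follows by induction on $k$, since $\|\Pi_t\mu\|_*$ is continuous in $t$.
\end{pf}

With $k=1$ and $\mu$ the unit mass at $1$, we get
\begin{equation}\label{inc}
\|L^x-L^y\|_r\le C|x-y|^H,\qquad|x-y|\le h_0 .
\end{equation}

\begin{cor}\label{pvar}
Almost surely, $\sup_{t\le T}V_p(L_t;\R)<\infty$ for every $p>2/(\beta-1)$. If $\sigma\ne0$, this holds for all $p>2$, whatever the L\'evy measure.
\end{cor}
\begin{pf}
Choose $\alpha$ with $H>1/p$. By (\ref{inc}) and Kolmogorov's criterion, $x\mapsto L^x\in C[0,T]$ is locally $1/p$-H\"older. It vanishes for $|x|>\sup_{s\le T}|X_s|$.
\end{pf}

We now put Proposition \ref{key} in the form needed for the integrals (\ref{two}). A \emph{mollifier of width $\delta$} is a smooth probability density supported in $[-\delta,\delta]$. All functions called $g$, $F$ or $\phi$ are deterministic.

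\begin{cor}\label{basic}
Let $2\le q<2/(2-\alpha)$ and $k\ge0$. Let $\phi$ be continuous and nondecreasing on $[a,b]$ with $\phi_{a,b}\le h_0$, let $\rho$ be a mollifier, and put $\ell(s)=(L_t*\rho)(\phi(s))$. If $F$ is continuous and of bounded variation, then
\begin{equation}\label{b1}
\Big\|\int_a^b(\ell_{a,s})^k\,dF(s)\Big\|_r\le C(\phi_{a,b})^{kH}\,V_q(F;[a,b]),
\end{equation}
with $C$ independent of $\rho$. If $g$ is of bounded variation on $[a,b]$ and $b-a\le h_0$, then
\begin{equation}\label{b2}
\Big\|\int_a^bg(x)\,dL^x\Big\|_r\le C(b-a)^H\big(\sup|g|+V_q(g)\big).
\end{equation}
\end{cor}
\begin{pf}
For (\ref{b1}) we may assume that $k\ge1$ and $h=\phi_{a,b}>0$. Let $\mu$ be the image of $dF$ under $s\mapsto\phi_{a,s}/h$. Preimages of disjoint intervals are disjoint intervals, so $V_q(\mu)\le V_q(F)$. The integral in (\ref{b1}) is the average of $(\Pi_t\mu)([0,1])$ over $(y_i)$ with respect to the probability measure $\prod_i\rho(\phi(a)-y_i)dy_i$. Now use Minkowski's inequality, Proposition \ref{key} and Lemma \ref{alg}(iv).

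For (\ref{b2}) put $h=b-a$, and let $\mu_g$ be the distributional derivative of $g(a+hx)1_{[0,1]}(x)$. Then $V_q(\mu_g)\le V_q(g)+2\sup|g|$, and integration by parts gives
\begin{equation}\label{parts}
\int_a^bg(x)\,dL_t^x=-\int_{[0,1]}(L_t^{a+hx}-L_t^a)\,\mu_g(dx).
\end{equation}
So the same two results apply.
\end{pf}

\section{The local time rough path below the critical exponent}

Let $I=[x',x'']$. For a continuous path $Z:I\to\R^2$ of bounded variation, let $S(Z)$ be its family of iterated integrals,
\[
S(Z)^j_{a,b}=\int_{a<s_1<\dots<s_j<b}dZ_{s_1}\otimes\dots\otimes dZ_{s_j}.
\]
They satisfy Chen's identity $S_{a,c}=S_{a,b}\otimes S_{b,c}$. Recall from \cite{LQ} the distance
\[
d_\theta(\mathbf Y,\mathbf Z)=\max_{1\le j\le[\theta]}\ \sup\Big(\sum_l|\mathbf Y^j_{s_{l-1},s_l}-\mathbf Z^j_{s_{l-1},s_l}|^{\theta/j}\Big)^{j/\theta},
\]
where the supremum is over the partitions of $I$. The geometric $\theta$-rough paths are the $d_\theta$-limits of such $S(Z)$. They form a complete metric space.

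Fix a continuous nondecreasing $\phi:I\to\R$. We shall lift
\[
Z_s=(L_t^{\phi(s)},g(s)),\qquad s\in I.
\]
The main case is $\phi(x)=x$. A general $\phi$ allows changes of parameter, and will be used in Section 5 for integrands with jumps. For a mollifier $\rho$ and a continuous $g$ of bounded variation, write
\[
S_t(\rho,g)=S\big(((L_t*\rho)\circ\phi,\ g)\big).
\]

\begin{prop}\label{stab}
Let $2\le q<2/(2-\alpha)$, $\theta>\max(q,1/H)$ and $M<\infty$. There is $\kappa>0$ with the following property. Let $\rho,\tilde\rho$ be mollifiers of width $\delta\le1$. Let $g,\tilde g$ be continuous and of bounded variation, with $V_q(g),V_q(\tilde g)\le M$ and $\sup|g-\tilde g|\le\delta$. Then for every $r\ge1$,
\[
\big\|d_\theta\big(S(\rho,g),S(\tilde\rho,\tilde g)\big)\big\|_r\le C\delta^\kappa ,
\]
where $C$ does not depend on $\delta,\rho,\tilde\rho,g,\tilde g$.
\end{prop}
\begin{pf}
The distance $d_\theta$ is invariant under a common change of parameter. Take as new parameter the continuous, strictly increasing function
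\[
s+\phi(s)+V_q(g;[x',s])^q+V_q(\tilde g;[x',s])^q,
\]
rescaled to have range $[0,1]$. So we may assume that $I=[0,1]$, that $\phi$ is Lipschitz and that $g,\tilde g$ are $1/q$-H\"older. The constants depend only on $M$, $q$ and the lengths of the original $I$ and $\phi(I)$. Write $(\ell,g)$ and $(\tilde\ell,\tilde g)$ for the two paths, and $S,\tilde S$ for their iterated integrals. By (\ref{inc}),
\begin{equation}\label{ell}
\|\ell_{a,b}\|_r\le C(b-a)^H,\qquad\|\ell(s)-L^{\phi(s)}\|_r\le C\delta^H,
\end{equation}
and the same holds for $\tilde\ell$.

The coordinates $S^w$ of $S$ are indexed by words $w$ in the letters $1$ (for $d\ell$) and $2$ (for $dg$). If $w$ has $k$ letters $1$ and $l$ letters $2$, give it the weight $|w|=kH+l/q$. We claim that for each nonempty $w$ there is $\kappa_w>0$ such that, for all $r$ and all $a<b$,
\begin{equation}\label{claim}
\|S^w_{a,b}\|_r+\|\tilde S^w_{a,b}\|_r\le C(b-a)^{|w|},\qquad\|S^w_{a,b}-\tilde S^w_{a,b}\|_r\le C\delta^{\kappa_w}.
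\end{equation}
We use induction on the length of $w$. Since all moments are available, products can be estimated by H\"older's inequality. There are three cases.

1) If $k=0$ or $l=0$, then $S^w_{a,b}$ is $(g_{a,b})^l/l!$ or $(\ell_{a,b})^k/k!$. So (\ref{claim}) follows from the assumptions on $g,\tilde g$ and from (\ref{ell}).

2) Suppose that $\min(k,l)=1$. If $w$ consists of $i$ letters $1$, one letter $2$ and then $j$ letters $1$, we have
\[
S^w_{a,b}=\frac1{i!\,j!}\int_a^b(\ell_{a,s})^i(\ell_{a,b}-\ell_{a,s})^j\,dg(s).
\]
With the roles of the letters exchanged, we have
\[
S^w_{a,b}=\int_a^bF\,d\ell=F(b)\ell_{a,b}-\int_a^b\ell_{a,s}\,dF(s),\qquad F(s)=\frac{(g_{a,s})^i(g_{s,b})^j}{i!\,j!},
\]
and $|F(b)|+V_q(F;[a,b])\le C(b-a)^{l/q}$. In both situations the first bound in (\ref{claim}) follows from (\ref{b1}), (\ref{ell}) and the binomial formula.

For the second bound it is enough, by (\ref{ell}), to estimate
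\[
\mathcal E=\int_a^b(\ell_{a,s})^i\,dF(s)-\int_a^b(\tilde\ell_{a,s})^i\,d\tilde F(s)
\]
by a positive power of $\delta$. Here $F,\tilde F$ are of bounded variation, have $1/q$-H\"older constants at most $C$, and satisfy $\sup|F-\tilde F|\le C\delta$. Let $F^N$ be the linear interpolation of $F$ on $N$ equal subintervals of $[a,b]$. Then $V_q(F^N)\le C$, $V_1(F^N)\le CN$, and $F^N$ is uniformly within $C(\delta+N^{-1/q})$ of both $F$ and $\tilde F$. Choose $q'\in(q,2/(2-\alpha))$, and note that
\[
V_{q'}(f)\le(2\sup|f|)^{1-q/q'}V_q(f)^{q/q'}.
\]
Apply (\ref{b1}) with exponent $q'$ to $F-F^N$ and to $\tilde F-F^N$. Apply (\ref{ell}) to the remaining integral against $dF^N$. This gives
\[
\|\mathcal E\|_r\le C(\delta+N^{-1/q})^{1-q/q'}+CN\delta^H ,
\]
and we take $N=\lceil\delta^{-H/2}\rceil$.

3) Suppose that $k,l\ge2$. Then $|w|\ge\alpha-1+2/q>1$. Let $D_n$ be the partition of $[a,b]$ into $2^n$ equal intervals, and let $J^-,J^+$ be the two halves of an interval $J$. The path is continuous and of bounded variation, and $w$ has at least two letters, so $\sum_{J\in D_n}S^w_J\to0$ pathwise. Iterating Chen's identity, we obtain
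\[
S^w_{a,b}=\sum_{n\ge0}\sum_{J\in D_n}\sum_{w=w'w''}S^{w'}_{J^-}S^{w''}_{J^+},
\]
where $w'$ and $w''$ are nonempty. By the induction hypothesis there is $\kappa'>0$ such that
\[
\|S^w_{a,b}\|_r\le C\sum_n2^n\big(2^{-n}(b-a)\big)^{|w|},\qquad
\|S^w_{a,b}-\tilde S^w_{a,b}\|_r\le C\sum_n2^n\min(2^{-n|w|},\delta^{\kappa'}).
\]
As $|w|>1$, this proves (\ref{claim}).

It remains to pass to $d_\theta$, by the usual chaining argument. Fix $\gamma$ with $1/\theta<\gamma<\min(H,1/q)$. A geometric mean of the two bounds in (\ref{claim}) gives $\kappa>0$ such that, on each level $j\le[\theta]$,
\[
\|S^j_{a,b}\|_r+\|\tilde S^j_{a,b}\|_r\le C(b-a)^{j\gamma},\qquad\|S^j_{a,b}-\tilde S^j_{a,b}\|_r\le C\delta^\kappa(b-a)^{j\gamma}.
\]
Now let $D_n$ be the dyadic partitions of $[0,1]$, and put
\[
K=\sum_{j\le[\theta]}\sum_{n\ge0}2^{nj/\theta}\max_{J\in D_n}\big(|S^j_J|+|\tilde S^j_J|\big),\qquad
K'=\sum_{j\le[\theta]}\sum_{n\ge0}2^{nj/\theta}\max_{J\in D_n}|S^j_J-\tilde S^j_J| .
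\]
The maximum costs a factor $2^{n/r}$ in $\|\cdot\|_r$. So $\|K\|_r\le C$ and $\|K'\|_r\le C\delta^\kappa$ when $1/r<\gamma-1/\theta$, and hence for all $r$.

An interval $[a,b]$ with dyadic endpoints splits into finitely many dyadic intervals $J$, with at most two of each length. Summing over these,
\[
\sum_J\big(|S^j_J|+|\tilde S^j_J|\big)\le2K(b-a)^{j/\theta},\qquad\sum_J|S^j_J-\tilde S^j_J|\le2K'(b-a)^{j/\theta}.
\]
By Chen's identity, $S^j_{a,b}$ is the sum of $S^{j_1}_{J_1}\otimes\dots\otimes S^{j_i}_{J_i}$ over $J_1<\dots<J_i$ and positive integers with $j_1+\dots+j_i=j$. Therefore
\[
|S^j_{a,b}-\tilde S^j_{a,b}|\le CK'(1+K)^{j-1}(b-a)^{j/\theta}.
\]
By continuity this holds for all $a<b$. So $d_\theta(S,\tilde S)\le CK'(1+K)^{\theta}$, and H\"older's inequality completes the proof.
\end{pf}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a L\'evy process satisfying (\ref{beta}). Let $g$ be continuous and of finite $q$-variation on $I$, and let
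\[
1\le q<\frac2{2-\beta},\qquad\theta>\max\Big(q,\frac2{\beta-1}\Big).
\]
Then there is a process $(\Z_t)_{t\ge0}$, unique up to indistinguishability, with the following properties.

{\rm(a)} Almost surely, for every $t$, $\Z_t$ is a geometric $\theta$-rough path over $s\mapsto(L_t^{\phi(s)},g(s))$, and $t\mapsto\Z_t$ is continuous for $d_\theta$.

{\rm(b)} Let $\rho_n$ be any mollifiers with widths tending to $0$. Let $g_n$ be any continuous functions of bounded variation with $g_n\to g$ uniformly and $\sup_nV_q(g_n)<\infty$. Then for all $r,T<\infty$,
\[
E\sup_{t\le T}d_\theta\big(S_t(\rho_n,g_n),\Z_t\big)^r\to0 .
\]

In particular, if $\sigma\neq0$, this holds for every L\'evy measure, every $q<\infty$ and every $\theta>\max(q,2)$.
\end{thm}
\begin{pf}
Since $q_c>2$ and $\theta>2$, we may assume that $q\ge2$. Choose $\alpha<\beta$ so close to $\beta$ that $q<2/(2-\alpha)$ and $\theta>1/H$. Sequences as in (b) exist: extend $g$ by constants and mollify. Choose one for which the width of $\rho_n$ and $\sup|g_n-g|$ are at most $2^{-n}$. By Proposition \ref{stab}, almost surely
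\[
\sum_n\sup_{t\le T}d_\theta\big(S_t(\rho_n,g_n),S_t(\rho_{n+1},g_{n+1})\big)<\infty\qquad\text{for all }T.
\]
By completeness, $S_t(\rho_n,g_n)$ converges locally uniformly in $t$ to a geometric rough path $\Z_t$. Its first level is given by the increments of $Z$. The map $t\mapsto L_t*\rho_n$ is continuous in $C^1$, so $t\mapsto S_t(\rho_n,g_n)$ is continuous. This gives (a). Comparing any other sequence with the chosen one by Proposition \ref{stab} gives (b), and (b) implies uniqueness.
\end{pf}

\begin{rmk}
Proposition \ref{stab} passes to the limit. So the lifts of two continuous functions with $V_q(g),V_q(\tilde g)\le M$ and $\sup|g-\tilde g|<1$ satisfy $\|d_\theta(\Z,\tilde\Z)\|_r\le C\sup|g-\tilde g|^\kappa$. The exceptional null set in Theorem \ref{main} may depend on $g$.
\end{rmk}

Feng and Zhao \cite{FZ2} used a different approximation. They change the parameter so that $I=[0,1]$, $\phi$ is Lipschitz and $g$ is $1/q$-H\"older, where $q\ge2$. They then take the linear interpolation $Z(m)$ of $Z$ at the points $i2^{-m}$. The next result shows that their rough path is the one constructed above, and that their approximation converges without (\ref{FZ}).

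\begin{cor}\label{poly}
Let $\beta=2$, for instance $\sigma\ne0$, and let $2\le q<\theta<\infty$. Then there is $\kappa>0$ such that $\|d_\theta(S(Z(m)),\Z)\|_r=O(2^{-m\kappa})$ for every $r$. In particular $S(Z(m))\to\Z$ almost surely, uniformly in $t\le T$.
\end{cor}
\begin{pf}
Choose $\alpha$ as before, and so close to $2$ that $2H+1/q>1$. Then every word with $k\ge2$ and $l\ge1$ has weight greater than $1$, and can be treated as in case 3) of the proof of Proposition \ref{stab}. Apart from continuity and bounded variation, that proof then uses only two facts about $\ell$. These are (\ref{ell}), and (\ref{b1}) for $k=1$ with $(b-a)^H$ in place of $(\phi_{a,b})^H$, for the exponents $q$ and $q'$. We check them for the first coordinate $\ell$ of $Z(m)$, with $\delta=C2^{-m/q}$ and $m$ large.

The bounds (\ref{ell}) follow from (\ref{inc}) and linearity on each cell. Next, $\int_a^b\ell_{a,s}dF(s)=\int_a^bF_{s,b}\,d\ell(s)$. There are at most two incomplete cells in $[a,b]$. Each contributes at most $\sup_s|F_{s,b}|$ times the modulus of the increment of $\ell$ over it. By the mean value theorem, the complete cells contribute $\sum_iF_{s_i,b}(L_t^{x_{i+1}}-L_t^{x_i})$, where $x_i=\phi(i2^{-m})$ and $s_i$ is a deterministic point of the $i$th cell. This is the integral of a step function against $L_t$, so (\ref{b2}) gives the required bound for either exponent.

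We may therefore compare $S(Z(m))$ with $S(\rho_n,g_n)$, where the $g_n$ are mollifications of $g$, and let $n\to\infty$.
\end{pf}

As in \cite{FZ2}, the rough integral is defined by
\begin{equation}\label{int}
\int_a^bg(s)\,dL_t^{\phi(s)}=\sum_i\Big[g(s_i)\big(L_t^{\phi(s_{i+1})}-L_t^{\phi(s_i)}\big)+(\Z_t)^{21}_{s_i,s_{i+1}}\Big],
\end{equation}
where $21$ is the word indexing the coordinate. By Chen's identity, the right side does not depend on the partition $(s_i)$ of $[a,b]$.

\section{Divergence above the critical exponent}

In this section we show that $q_c$ cannot be increased for any process with $\beta<2$. No symmetry or regular variation of $\Psi$ is needed, because of the following lemma.

\begin{lem}\label{sector}
Let $a\ge\beta$, and suppose that $\liminf_{\xi\to\infty}\xi^{-a}|\Psi(\xi)|<\infty$. Then there are $c,C>0$ and $\xi_j\ge1$ with $\xi_{j+1}\ge2\xi_j$ such that
\[
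|\Psi(\xi_j)|\le C\xi_j^a,\qquad\re\Psi(\xi_j)\ge c|\Psi(\xi_j)| .
\]
\end{lem}
\begin{pf}
By the L\'evy--Khintchine formula,
\[
|\Psi(2\xi)-2\Psi(\xi)|=\Big|\sigma^2\xi^2-\int(1-e^{i\xi y})^2\nu(dy)\Big|\le2\re\Psi(\xi).
\]
Choose $c>0$ with $2+2c<2^\alpha$. If $\re\Psi(\xi)<c|\Psi(\xi)|$, then $|\Psi(2\xi)|\le(2+2c)|\Psi(\xi)|$. By (\ref{low}), this cannot happen at all of the points $\xi,2\xi,4\xi,\dots$.

Start from an arbitrarily large $\xi$ with $|\Psi(\xi)|\le C\xi^a$. Let $\xi'=2^i\xi$ be the first of these points at which $\re\Psi\ge c|\Psi|$. Then $|\Psi(\xi')|\le(2+2c)^iC\xi^a\le C(\xi')^a$. So there are arbitrarily large points satisfying both inequalities.
\end{pf}

\begin{thm}\label{sharp}
Let $1<\beta<2$, $t>0$ and $q_c\le q<\infty$. If $q=q_c$, assume also that $\liminf_{\xi\to\infty}\xi^{-\beta}|\Psi(\xi)|<\infty$, as is the case for stable processes. Then there are $R>0$ and smooth functions $g_n$, converging in the $1/q$-H\"older norm to a function $g$, such that $\int_{-R}^Rg_n(x)\,dL_t^x$ does not converge in probability. Consequently, Theorem \ref{main} fails for this $q$.
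\end{thm}
\begin{pf}
Take $\xi_j$ from Lemma \ref{sector} with $a=2-2/q$. For $\xi=\xi_j$ put $A_s=\int_0^se^{i\xi X_v}dv$, $\psi=\Psi(\xi)$ and $Y_j=|\psi|^{1/2}A_t$. Note that $|\psi|\to\infty$ as $j\to\infty$. We have
\[
E|A_t|^2=2\re\int_0^t(t-s)e^{-s\psi}ds=2\re\Big(\frac t\psi-\frac{1-e^{-t\psi}}{\psi^2}\Big)\ge\frac{2ct}{|\psi|}-\frac4{|\psi|^2}.
\]
After discarding finitely many $j$, we get $|\psi|\ge1$ and $E|Y_j|^2\ge ct$.

Ordering the four time variables shows that $E|A_\zeta|^4$ is a sum of $24$ terms
\[
\prod_{i=1}^4\big(1+\Psi(\eta_i+\dots+\eta_4)\big)^{-1},
\]
where $(\eta_i)$ is an arrangement of $(\xi,\xi,-\xi,-\xi)$. For $i=2$ and $i=4$ the argument of $\Psi$ is $\pm\xi$. Hence $E|A_\zeta|^4\le24|\psi|^{-2}$. On $\{\zeta>t\}$ we have $E[A_\zeta|\mathcal G_t]=A_t+e^{i\xi X_t}/(1+\psi)$, so Jensen's inequality gives $E|Y_j|^4\le C$. By the Paley--Zygmund inequality, there is $c_1>0$ with $P(|Y_j|>c_1)\ge2c_1$ for all $j$.

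Choose $R$ such that $\Omega_R=\{\sup_{s\le t}|X_s|<R\}$ has probability at least $1-c_1$. Put $E_j=\Omega_R\cap\{|Y_j|>c_1\}$. The variables $\sum_{j\le n}j^{-1}1_{E_j}/\sum_{j\le n}j^{-1}$ lie in $[0,1]$ and have mean at least $c_1$, so they do not tend to $0$ almost surely. Therefore $\sum_jj^{-1}1_{E_j}=\infty$ with positive probability.

Now let
\[
e_j(x)=j^{-1/2}\xi_j^{-1/q}e^{i\xi_jx},\qquad U_j=\int_{-R}^Re_j(x)\,dL_t^x .
\]
On $\Omega_R$ we have $U_j=-\int_0^te_j'(X_s)ds$. Since $1-1/q=a/2$, this gives $|U_j|\ge c_2j^{-1/2}|Y_j|$ on $\Omega_R$, with $c_2>0$. Thus
\begin{equation}\label{div}
P\Big(\sum_j|U_j|^2=\infty\Big)>0 .
\end{equation}

Suppose that $\sum_j\epsilon_jU_j$ converged in probability for every choice of signs $\epsilon_j=\pm1$. Take the signs to be independent and symmetric, and independent of $X$. By dominated convergence, the partial sums are Cauchy in probability on the product space. So a subsequence converges almost surely. By Fubini's theorem, for almost every path of $X$ this subsequence converges for almost every choice of signs. The Paley--Zygmund inequality for Rademacher sums then forces $\sum_j|U_j|^2<\infty$ almost surely, contrary to (\ref{div}). Hence there are deterministic signs for which the series does not converge in probability.

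Since the $\xi_j$ are lacunary,
\[
\sum_{j>n}|e_j(x)-e_j(y)|\le n^{-1/2}\sum_j\xi_j^{-1/q}\min(2,\xi_j|x-y|)\le Cn^{-1/2}|x-y|^{1/q}.
\]
So $\sum_{j\le n}\epsilon_je_j$ converges uniformly and in the $1/q$-H\"older norm. Either its real part or its imaginary part is the required sequence $g_n$.

Finally, for fixed $n$, $\int_{-R}^Rg_n\,d(L_t*\rho)\to\int_{-R}^Rg_n\,dL_t$ as the width of $\rho$ tends to $0$. So for sufficiently narrow $\rho_n$ and $\phi(x)=x$, the coordinate $S_t(\rho_n,g_n)^{21}_{-R,R}$ does not converge in probability.
\end{pf}

\section{Convergence of the integrals and an application to It\^o's formula}

We first allow the integrand to jump, by filling in the jumps as in Williams \cite{Wi} and \cite{FZ2}. Let $g$ have finite $q$-variation on $[a,b]$, with $q<q_c$. The function $\tau(x)=x+V_q(g;[a,x])^q$ is strictly increasing. Its generalised inverse $\phi:[\tau(a),\tau(b)]\to[a,b]$ is continuous and nondecreasing. The relation $G(\tau(x))=g(x)$ defines a $1/q$-H\"older function on the range of $\tau$. We extend it by continuity, and linearly across the gaps, and it remains $1/q$-H\"older. We define
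\[
\int_a^bg(x)\,dL_t^x=\int_{\tau(a)}^{\tau(b)}G(s)\,dL_t^{\phi(s)},
\]
where the right side is the rough integral (\ref{int}). It is continuous in $t$. For continuous $g$ this is only a change of parameter.

\begin{prop}\label{cont}
Let $g$ be as above. Let $g_n$ be functions of bounded variation on $[a,b]$ such that $g_n\to g$ almost everywhere and $\sup_n(\sup|g_n|+V_q(g_n))<\infty$. Then for every $r$, the Riemann--Stieltjes integrals $\int_a^bg_n\,dL$ converge to $\int_a^bg\,dL$ in $\|\cdot\|_r$.
\end{prop}
\begin{pf}
We may assume that $2\le q<2/(2-\alpha)$. In the notation of (\ref{parts}), $\hat\mu_{g_n}(j)=-ij\int_0^1g_n(a+hx)e^{ijx}dx$ converges for each $j$. By Lemma \ref{alg}(iv), $(\mu_{g_n})$ is Cauchy for $\|\cdot\|_*$. So the integrals converge, by Proposition \ref{key}. Interlacing two sequences shows that the limit does not depend on the sequence.

To identify the limit, let $G_n$ be mollifications of $G$ and take $g_n=G_n\circ\tau$. For any mollifier $\rho$, a change of variables gives
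\[
\int_{\tau(a)}^{\tau(b)}G_n\,d\big((L_t*\rho)\circ\phi\big)=\int_a^bg_n\,d(L_t*\rho).
\]
For fixed $n$, integration by parts and (\ref{inc}) show that the right side tends to $\int_a^bg_n\,dL$ in $\|\cdot\|_r$ as the width of $\rho$ tends to $0$. Now take sufficiently narrow $\rho_n$ and apply Theorem \ref{main}(b).
\end{pf}

The proposition covers mollifications of $g$, and the step functions which give Riemann sums along deterministic partitions with mesh tending to $0$. It also shows that the integral is linear in $g$, and is the Riemann--Stieltjes integral when $g$ is of bounded variation.

If $g$ is locally of finite $q$-variation on $\R$, then $\int_{-R}^Rg\,dL_t$ is the same for all integers $R\ge\sup_{s<t}|X_s|$, since this is true for the mollifications of $g$. We denote the common value by $\int_\R g\,dL_t$.

To state It\^o's formula, put
\[
\Lambda(z)=\int_{z<y<1}(y-z)\,\nu(dy)\quad(z>0),\qquad\Lambda(z)=\int_{-1<y<z}(z-y)\,\nu(dy)\quad(z<0).
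\]
This function vanishes outside $[-1,1]$, and $\int\Lambda=\frac12\int_{|y|<1}y^2\nu(dy)<\infty$. For locally absolutely continuous $f$, define the locally integrable function
\[
\mathcal Df(x)=\frac{\sigma^2}2f'(x)+b_0f(x)+\int_\R f'(x+z)\Lambda(z)\,dz .
\]
For smooth $f$, Taylor's formula gives
\begin{equation}\label{taylor}
\int_{|y|<1}\big[f(x+y)-f(x)-yf'(x)\big]\nu(dy)=\int_\R f''(x+z)\Lambda(z)\,dz .
\end{equation}

\begin{thm}\label{ito}
Let $X$ satisfy (\ref{beta}) and let $f$ be locally absolutely continuous. Suppose that $\mathcal Df$ has a version $g$ which is locally of finite $q$-variation, for some $q<q_c$. This holds in particular if $f'$ is locally of finite $q$-variation. Then almost surely, for all $t\ge0$,
\begin{align}
f(X_t)={}&f(0)+\sigma\int_0^tf'(X_s)\,dB_s+\int_0^t\!\int_{|y|<1}\big[f(X_{s-}+y)-f(X_{s-})\big]\tilde N_p(ds\,dy)\nonumber\\
&+\sum_{s\le t}\big[f(X_s)-f(X_{s-})\big]1_{\{|\Delta X_s|\ge1\}}-\int_\R g(x)\,dL_t^x .\label{itof}
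\end{align}
Both stochastic integrals are locally square integrable martingales.
\end{thm}
\begin{pf}
The assertion about $f'$ follows from Minkowski's inequality. Let $f_n=f*\rho_n$, where $\rho_n$ is a mollifier of width $1/n$ obtained by scaling a fixed one. Then $\mathcal Df_n=g_n:=g*\rho_n$. By the occupation formula, $\int_0^tg_n'(X_s)ds=-\int_\R g_n\,dL_t$. So by (\ref{taylor}), the classical It\^o formula for $f_n$ is exactly (\ref{itof}) for $(f_n,g_n)$.

Let $R$ be an integer and $T_R=T\wedge\inf\{s:|X_s|\ge R\}$. For $t\le T_R$, the expression
\[
f_n(X_t)-f_n(0)-\sum_{s\le t}\big[f_n(X_s)-f_n(X_{s-})\big]1_{\{|\Delta X_s|\ge1\}}
\]
involves only values of $f_n$ on $[-R-1,R+1]$, because $f_n(X_t)$ cancels if there is a large jump at time $t$. The number of large jumps has a Poisson law, and $f_n\to f$ locally uniformly. So this expression converges in $L^2$, uniformly in $t\le T_R$, to the same expression with $f$. By Proposition \ref{cont}, $\int_\R g_n\,dL_t\to\int_\R g\,dL_t$ in the same sense.

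It follows that the martingale parts, stopped at $T_R$, are Cauchy in $L^2$. By orthogonality and the It\^o isometry, the integrands
\[
\sigma f_n'(X_s)1_{\{s\le T_R\}},\qquad\big[f_n(X_{s-}+y)-f_n(X_{s-})\big]1_{\{s\le T_R,\,|y|<1\}}
\]
are Cauchy in $L^2(P\otimes ds)$ and $L^2(P\otimes ds\otimes\nu)$ respectively. They converge almost everywhere to the corresponding integrands for $f$. For the first one we use that $f_n'\to f'$ almost everywhere and that the occupation measure is absolutely continuous. This identifies the limits, and we let $R,T\to\infty$.
\end{pf}

Finally we recover the form of the formula given in \cite{FZ2}. There the function (\ref{A}) below is assumed to be locally bounded, in addition to $q<3$ and the moment conditions on $\nu$.

\begin{cor}
Let $\sigma\ne0$. Let $f$ be locally absolutely continuous, with $f'$ locally of finite $q$-variation for some $q<\infty$. Suppose that
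\begin{equation}\label{A}
x\mapsto\int_{|y|<1}|f(x+y)-f(x)-yf'(x)|\,\nu(dy)
\end{equation}
is locally integrable. Then almost surely, for all $t\ge0$,
\[
f(X_t)=f(0)+\int_0^tf'(X_{s-})\,dX_s-\frac{\sigma^2}2\int_\R f'(x)\,dL_t^x+\sum_{s\le t}\big[f(X_s)-f(X_{s-})-f'(X_{s-})\Delta X_s\big].
\]
\end{cor}
\begin{pf}
Put $\Phi(x,y)=f(x+y)-f(x)-yf'(x)$ and $J(x)=\int_{|y|<1}\Phi(x,y)\nu(dy)$. By Fubini's theorem and (\ref{taylor}) for $f*\rho_n$, the function $\mathcal Df-\frac{\sigma^2}2f'$ has distributional derivative $b_0f'+J$. Hence the last term of (\ref{itof}), with its sign, equals
\[
-\frac{\sigma^2}2\int_\R f'\,dL_t+\int_0^t(b_0f'+J)(X_s)\,ds .
\]
By the occupation formula and the assumption, $\int_0^t\int_{|y|<1}|\Phi(X_s,y)|\nu(dy)ds<\infty$ almost surely. Therefore
\[
\int_0^t\!\int_{|y|<1}\Phi(X_{s-},y)\,\tilde N_p(ds\,dy)=\sum_{s\le t}\Phi(X_{s-},\Delta X_s)1_{\{|\Delta X_s|<1\}}-\int_0^tJ(X_s)\,ds,
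\]
and the sum converges absolutely. Substitute both expressions into (\ref{itof}) and use (\ref{LI}).
\end{pf}

\end{document}
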